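\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\allowdisplaybreaks[1]

\title[Valuations of Schneider--Teitelbaum polynomials]{Valuations of Schneider--Teitelbaum polynomials for general $p$-adic fields and formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\newcommand{\LT}{\mathrm{LT}}

\begin{document}

\begin{abstract}
Let $K\neq\Q_p$ be a finite extension of $\Q_p$ and $\Omega$ a Lubin--Tate period. We compute the valuation of the Schneider--Teitelbaum polynomial $P_n$ at $x\Omega$ for all $n$, all $x\in\OO_K$ and all Lubin--Tate formal groups with $p$-typical logarithm. Ardakov--Berger and Katagiri treated the case where $K$ is unramified, the uniformizer is $p$ and $x$ is a unit. For logarithms that are not $p$-typical, we give a nearly sharp criterion for the valuation formula at $\Omega$. We prove that formula for the group of $\pi Z+Z^q$ over every $K$, and we find the valuations at $\Omega$ for all Lubin--Tate groups over quadratic fields. The method also applies without complex multiplication. It extends Katagiri's formula to all one-dimensional $p$-typical formal groups of finite height at least two over an unramified base.
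\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. We write $v$ for the valuation of $\C_p$ with $v(p)=1$, and $\OO$ for its valuation ring.

Amice's theory of functions on $\Z_p$ \cite{Am64} is built on the binomial polynomials, whose valuations at integers are given by Kummer's theorem. In the $p$-adic Fourier theory of Schneider and Teitelbaum \cite{ST01}, their place is taken by the polynomials $P_n^\G$ attached to a formal group law $\G$ through
\[
\exp(X\log_\G(Z))=\sum_{n\geq0}P_n^\G(X)Z^n .
\]

Let $K\subset\C_p$ have finite degree $h=ef\geq2$ over $\Q_p$, with ramification index $e$, residue field $\F_q$, $q=p^f$, and uniformizer $\pi$. Let $\LT$ be the Lubin--Tate formal group attached to $\pi$ with
\[
\log_\LT(Z)=\sum_{j\geq0}\pi^{-j}Z^{q^j}
\]
(see \cite[\S8.3]{Ha78}). Choose $\Omega$ so that $\exp(\Omega\log_\LT(Z))-1$ generates the $\OO_K$-module $\operatorname{Hom}_\OO(\LT,\Gm)$. By \cite[Lemma 3.4]{ST01},
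\begin{equation}\label{period}
v(\Omega)=\frac1{p-1}-\mu,\qquad\text{where }\mu\coloneqq\frac1{e(q-1)} .
\end{equation}
The Lubin--Tate groups $\G$ attached to $\pi$ are those with $\log_\G=\log_\LT\circ\,\psi$ for some $\psi\in Z+Z^2\OO_K[[Z]]$, and $\Omega$ is a period of each of them. The counterpart of Kummer's theorem is a formula for $v(P_n^\G(x\Omega))$ with $x\in\OO_K$. The problem of finding one is raised in \cite[\S1]{Ka26}.

Newton polygons give $v(P_n^\G(\Omega))$ for certain powers $n$ of $p$ \cite[Theorem 1.5.2]{AB24a}. A formula for all $n$ was found by Ardakov and Berger \cite{AB24b} when $K=\Q_{p^2}$, $\pi=p$ and $\G=\LT$. Katagiri extended it as follows. Throughout, $n_0,n_1,\dots$ are the base $p$ digits of $n$.

\begin{thm}[{\cite[Theorem 1.2 and Proposition 2.2]{Ka26}}]\label{thmK}
Assume that $e=1$, $\pi=p$, and that $\log_\G$ is $p$-typical, i.e.\ of the form $\sum a_iZ^{p^i}$. Then $v(P_n^\G(\Omega))$ is the weighted Monna map
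\[
w_f(n)=\sum_{j\geq0}\sum_{r=0}^{f-2}\frac{n_{(f-1)j+r}}{p^j}\Bigl(\frac1{p-1}-\frac{p^r}{p^f-1}\Bigr).
\]
\end{thm}

Our first aim is to solve the problem completely for $p$-typical logarithms, with no condition on $e$, $\pi$ or $x$. For $i=jf+r$ with $0\leq r<f$, put
\[
A_i\coloneqq\frac{p^rj}{eq},\qquad B_i\coloneqq\frac1p-p^r\Bigl(1-\frac je\Bigr).
\]
For $0\leq i\leq h-2$ we define
\begin{align}
\theta_i&\coloneqq\frac1{p-1}-p^r\mu-\max\{A_i,B_i\},\label{theta}\\
\delta_i&\coloneqq\begin{cases}\dfrac{p^r(q-1)}{eq^2}&\text{if $A_i=B_i$ and $(p/\pi^e\bmod\pi)\in\F_{p^{r+1}}$},\\ 0&\text{otherwise.}\end{cases}\notag
\end{align}
We extend both sequences by $\theta_{i+h-1}=\theta_i/p$ and $\delta_{i+h-1}=\delta_i/p$ for $i\geq0$, and set
\[
\omega_i\coloneqq\theta_i+\delta_i,\qquad w_K(n)\coloneqq\sum_{i\geq0}n_i\omega_i .
\]
If $e=1$, then $w_K=w_f$.

Suppose that $\log_\G$ is $p$-typical. Let $0\neq x\in\OO_K$ and $N\coloneqq h\,v(x)$. We check in Subsection 3.1 that there are unique $t_i\in\OO_K$ with
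\begin{equation}\label{ti}
x\log_\G(Z)=\sum_{0\leq i<N}t_iZ^{p^i}+\sum_{i\geq N}\log_\LT(t_iZ^{p^i}).
\end{equation}

\begin{thm}\label{main}
Let $\G$ be a Lubin--Tate formal group attached to $\pi$ with $p$-typical logarithm. For every nonzero $x\in\OO_K$ and every $n\geq0$,
\[
v(P_n^\G(x\Omega))=\sum_{i\geq0}n_i\min_{0\leq k\leq i}\{\omega_k+p^kv(t_{i-k})\}.
\]
\end{thm}

To state two special cases, we define the weights at negative indices by
\begin{equation}\label{negative}
\omega_{jf+r}=\theta_{jf+r}\coloneqq\omega_r-p^rj/e\qquad(j<0,\ 0\leq r<f).
\end{equation}

\begin{cor}\label{cormain}
\begin{enumerate}
\item Let $\G$ be as in Theorem \ref{main}. If $e=1$, or $f=1$, or only powers of $q$ occur as exponents in $\log_\G$, then $v(P_n^\G(\Omega))=w_K(n)$.
\item For $0\neq x\in\OO_K$ we have $v(P_n^\LT(x\Omega))=\sum_i n_i\,\omega_{i-hv(x)}$.
\end{enumerate}
\end{cor}

Unlike $v(\Omega)$, these valuations are not determined by $p$, $e$ and $f$. For instance, let $p=2$ and $K=\Q_4(\pi)$ with $\pi^3=2\zeta$ and $\zeta^3=1$. Then $v(P_{16}^\LT(\Omega))$ is $113/144$ if $\zeta=1$, and $13/18$ otherwise.

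Our second aim is to remove the assumption on the logarithm. The formula can then fail \cite[Remark 4.4]{Ka26}. Every Lubin--Tate logarithm has a unique expansion
\begin{equation}\label{sn}
\log_\G(Z)=\sum_{n\geq1}\log_\LT(s_nZ^n),\qquad s_1=1,\ s_n\in\OO_K,
\end{equation}
and we consider the inequalities
\begin{equation}\label{crit}
w_K(np^k)\leq\omega_k+p^kv(s_n)\qquad(n\geq2,\ k\geq0).
\end{equation}

\begin{thm}\label{coord}
Let $\G$ be any Lubin--Tate formal group attached to $\pi$.
\begin{enumerate}
\item For $v(P_n^\G(\Omega))=w_K(n)$ to hold for all $n$, it is necessary that all the inequalities \eqref{crit} hold, and sufficient that they all hold strictly.
\item If $[\pi]_\G(Z)=\pi Z+Z^q$, then $v(P_n^\G(\Omega))=w_K(n)$ for all $n$.
\item If $[K:\Q_p]=2$ and $\log_\G=\log_\LT\circ\,\psi$, then for all $n\geq1$,
\[
v(P_n^\G(\Omega))=\min\{w_K(k):\text{the coefficient of $Z^n$ in $\psi(Z)^k$ is a unit}\}.
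\]
\end{enumerate}
\end{thm}

When $[K:\Q_p]\geq3$ we do not obtain a closed formula covering every $\G$. Example \ref{cubic} shows that, already for $\Q_8$, the numbers $v(s_n)$ do not determine the answer and the conditions \eqref{crit} are not sufficient.

Our starting point is a result that needs no complex multiplication. Let $\G$ be any one-dimensional commutative formal group law of finite height over $\OO$ with logarithm $\sum a_iZ^{p^i}$. Its Hazewinkel parameters $u_j$ are defined by
\begin{equation}\label{haz}
pa_{i+1}=\sum_{k=0}^ia_ku_{i+1-k}^{p^k}\qquad(i\geq0).
\end{equation}
They lie in $\OO$, and the height is the least $j$ for which $u_j$ is a unit \cite[\S\S A2.1--A2.2]{Ra86}. We shall see that exactly one bounded real sequence $(\gamma_i)$ satisfies
\begin{equation}\label{minimum}
p\gamma_i=\min\bigl\{1+\gamma_{i+1},\ \gamma_k+p^kv(u_{i+1-k})\ (0\leq k\leq i)\bigr\}\qquad(i\geq0).
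\end{equation}

\begin{thm}\label{general}
Let $\G$ be as above and $G(Z)=\sum_{n\geq1}g_nZ^n\in\operatorname{Hom}_\OO(\G,\Gm)$.
\begin{enumerate}
\item We have $v(g_n)\geq\sum_in_i\gamma_i$ for all $n\geq1$.
\item Suppose that $G(z)\neq0$ for some $z$ of maximal valuation among the nonzero torsion points of $\G$. (Such $G$ exist.) Then $v(g_1)=\gamma_0=\frac1{p-1}-v(z)$.
\item Suppose further that, for every $i$, we have $\gamma_{i+1}<p\gamma_i$ and the minimum in \eqref{minimum} is attained only once. Then equality holds in (1) for all $n$.
\end{enumerate}
\end{thm}

The coefficient $g_1$ is a value of the Hodge--Tate map, whose valuations were studied by Fargues \cite{Fa06}. We claim no novelty for the value of $v(g_1)$.

\begin{cor}\label{corgeneral}
Let $\G$ be as in Theorem \ref{general}, of height $d\geq2$. Assume that $v(u_j)>(p^d-p^j)/(p^d-1)$ for $0<j<d$, as is always the case if $\G$ is defined over an unramified extension of $\Z_p$. If $G$ is not divisible by $p$ in $\operatorname{Hom}_\OO(\G,\Gm)$, then $v(g_n)=w_d(n)$ for all $n\geq1$.
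\end{cor}

We take from \cite{Ka26} the idea of factoring $1+G$ into Artin--Hasse exponentials and reading off $v(g_n)$ from the resulting Witt vector. In that paper the Witt vector is controlled by a congruence modulo $p$. For ramified $K$ the congruence holds only modulo $\pi$, which is too coarse. We use instead the exact structure equation of the Cartier module of $\G$, which leads to \eqref{minimum}. For $\LT$ the minimum is attained twice when $A_i=B_i$, and $\delta_i$ measures the cancellation that may then occur.

Section 2 contains the elementary properties of $w_K$, and Section 3 the background on logarithms and Witt vectors. Theorems \ref{general}, \ref{main} and \ref{coord} are proved in Sections 4, 5 and 6 respectively.

\medskip
\noindent\textsc{Notation:} For a real sequence $\beta=(\beta_i)_{i\geq0}$ we put $w_\beta(n)=\sum n_i\beta_i$. We call $\beta$ \emph{subgeometric} if $0\leq\beta_{i+1}\leq p\beta_i$ for all $i$, and \emph{strictly subgeometric} if moreover $\beta_{i+1}<p\beta_i$ for all $i$. We set $v(0)=\infty$.

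\section{The map $w_K$}

This section gathers the numerical facts about $\theta_i$ and $\omega_i$. Put $\xi_k\coloneqq\frac1{p-1}-p^k\mu$. We often use $p\xi_k=1+\xi_{k+1}$ and $q\mu=\mu+1/e$.

\subsection{Basic properties}

Call $i=jf+r$, with $0\leq i\leq h-1$, a \emph{tie} if $A_i=B_i$. This is equivalent to
\begin{equation}\label{tie}
j(q-1)=e(q-p^{f-r-1}).
\end{equation}
So there is at most one tie for each $r$. Since $j<e$, a tie has $r\leq f-2$, and then $j$ is a positive multiple of $p$.

\begin{lem}\label{basic}
\begin{enumerate}
\item Formula \eqref{theta} holds for $0\leq i\leq h+f-2$. For $0\leq i<f$ we have $\omega_i=\theta_i=\xi_i$.
\item For $i\geq0$ we have $\theta_i-\omega_{i+f}>\delta_i$ and $\omega_i-\theta_{i+f}\leq q/(pe)$. In particular $\omega_{i+f}<\theta_i$ and $0<\theta_i\leq\omega_i\leq\omega_0<\frac1{p-1}$.
\item We have $(p-1)\sum_{i\geq0}\delta_i<1/e$.
\item If $i,k\geq0$ and $\omega_i-\omega_k\in\frac1e\Z$, then $i\equiv k\bmod f$. The $\omega_i$, $i\geq0$, are pairwise distinct.
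\end{enumerate}
\end{lem}

\begin{proof}
(1) For $j=0$ the right side of \eqref{theta} is $\xi_r$. For $r=f-1$ and $j<e$ we have $A_i>B_i$ and
\begin{equation}\label{blockend}
p(\xi_{f-1}-A_i)=1-\frac{j+1}e+\theta_0 .
\end{equation}
Taking $j=e-1$ gives \eqref{theta} for $i=h-1$, and the second assertion follows. For $j=e$ and $r\leq f-2$, the right side of \eqref{theta} is $\xi_r-1/p=\theta_{r+1}/p=\theta_i$.

(2) By periodicity we may take $i=jf+r\leq h-2$. We have $A_{i+f}-A_i=p^r/(eq)$ and $B_{i+f}-B_i=p^r/e$. By (1), $\theta_i-\theta_{i+f}$ lies between these two numbers. Both $\delta_i$ and $\delta_{i+f}$ are less than $p^r/(eq)$; note that $\delta_{i+f}=0$ if $i+f\geq h-1$. This settles the case $\delta_i=0$. If $\delta_i>0$, then $i$ is a tie, so $\theta_i-\theta_{i+f}=p^r/e$ with $r\leq f-2$, and both inequalities follow again. The last assertion follows from (1) and $\theta_i\to0$.

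(3) We have $\sum_{i\leq h-2}\delta_i\leq\sum_{r\leq f-2}p^r/(eq)<1/(pe)$. The full sum is $p/(p-1)$ times this partial sum.

(4) The congruence $e\omega_i\equiv\frac e{p-1}-\frac{p^i}{q-1}\bmod\Z[1/p]$ is clear for $i\leq h-2$. It is preserved under $i\mapsto i+h-1$ because $f\mid h$. This gives the first assertion, and (2) then gives the second.
\end{proof}

\subsection{Inequalities for the weights}

For $1\leq l\leq e$ with $k\coloneqq i+1-lf\geq0$, put
\[
T_l(i)\coloneqq\theta_k+p^k(1-l/e).
\]

\begin{lem}\label{ineq}
Let $i=jf+r\geq0$.
\begin{enumerate}
\item We have $T_{l-1}(i)\geq T_l(i)+1/e$ whenever both sides are defined.
\item Let $j<e$ and $r\leq f-2$. Then $1+\theta_{i+1}\geq p\theta_i$, with equality exactly when $A_i\geq B_i$. In that case $p(A_{i+1}-B_{i+1})\geq1$. If $j\geq1$, then
\[
T_j(i)=p\theta_i+p\max\{A_i-B_i,0\}.
\]
\item Let $j<e$ and $r=f-1$. Then $T_{j+1}(i)=p\theta_i$ and $1+\theta_{i+1}\geq p\theta_i+\frac{(j+1)(p-1)}{pe}$.
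\item We have $p\theta_i=\min\{1+\theta_{i+1},\min_lT_l(i)\}$.
\item If $i\leq h-2$, then $p\theta_i\geq\theta_{i+1}+1/e$. For all $i$ we have $\omega_{i+1}<p\theta_i$ and $\theta_i\geq\xi_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The difference is at least $q/e-(\theta_k-\theta_{k+f})\geq q/e-q/(pe)\geq1/e$.

(2) We have $A_{i+1}=pA_i$ and $B_{i+1}=pB_i-1+1/p$. Now compare
\begin{gather*}
p\theta_i=p\xi_r-\max\{pA_i,pB_i\},\\
1+\theta_{i+1}=p\xi_r-\max\{pA_i,B_{i+1}\},\qquad T_j(i)=p\xi_r-pB_i .
\end{gather*}

(3) The equality is \eqref{blockend}. The inequality amounts to $\theta_0-\theta_{lf}\leq l/(pe)$ for $l=j+1$. This follows from Lemma \ref{basic}(1), as $A_{lf},B_{lf}\leq l/(pe)$, unless $f=1$ and $l=e$. In that case it follows from $\theta_0-\theta_{e-1}=\frac{e-1}{pe}$ and $\theta_{e-1}-\theta_e=\frac1{p^2e}$.

(4) For $i\leq h-1$ combine (1)--(3). For $i\geq h$ use (1) and $T_e(i)=\theta_{i+1-h}=p\theta_i<1$.

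(5) If $i\leq h-2$, only $l<e$ occur, and $T_l(i)\geq\theta_k+1/e>\theta_{i+1}+1/e$. So (4) gives the first claim. The second follows from $\delta_{i+1}<1/e$ and periodicity. The third follows by induction from $\theta_{i+1}\geq p\theta_i-1$.
\end{proof}

In particular $\theta$ and $\omega$ are strictly subgeometric.

\begin{lem}[cf. {\cite[Lemma 2.6]{Ka26}}]\label{carry}
Let $\beta$ be subgeometric and $n=\sum\nu_ip^i$ with integers $\nu_i\geq0$. Then $\sum\nu_i\beta_i\geq w_\beta(n)$. In particular $w_\beta$ is subadditive. If $\beta$ is strictly subgeometric, equality forces $\nu_i=n_i$ for all $i$.
\end{lem}

\begin{proof}
One passes from $(\nu_i)$ to $(n_i)$ by finitely many carries. A carry at position $i$ lowers the sum by $p\beta_i-\beta_{i+1}$.
\end{proof}

\section{Preliminaries}

\subsection{Lubin--Tate logarithms}

The following is a simple form of Hazewinkel's functional equation lemma \cite[Chapter I]{Ha78}. Let $\Lambda$ be the $\OO_K$-module of all $L\in ZK[[Z]]$ with $L(Z)-L(Z^q)/\pi\in\OO_K[[Z]]$. For $t\in\OO_K$ we have $t^{q^j}\equiv t^{q^{j-1}}\bmod\pi^j$, so $\log_\LT(tZ^n)\in\Lambda$. The lowest nonzero coefficient of an element of $\Lambda$ is integral. Removing lowest terms one at a time, we write each $L\in\Lambda$ uniquely as $\sum_n\log_\LT(s_nZ^n)$ with $s_n\in\OO_K$. If the exponents in $L$ are powers of $p$ (or of $q$), so are the $n$ with $s_n\neq0$.

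Writing $\psi$ as a sum of monomials for the group law $\LT$ gives \eqref{sn}, so $\log_\G\in\Lambda$. If $\log_\G=\sum a_iZ^{p^i}$, it follows that $v(a_{jf+r})\geq-j/e$ for $0\leq r<f$, with equality for $r=0$. Let $v(x)=m/e$, so that $N=mf$. Then $x\sum_{i\geq N}a_iZ^{p^i}\in\Lambda$. This proves \eqref{ti}, and shows that
\begin{equation}\label{tval}
v(t_N)=0,\qquad v(t_{jf+r})\geq v(t_{jf})=\frac{m-j}e\quad(0\leq j<m,\ 0\leq r<f).
\end{equation}

\subsection{Witt vectors}

Let $E_p(X)=\exp(\sum p^{-i}X^{p^i})\in1+X\Z_p[[X]]$ be the Artin--Hasse exponential. By \emph{the Witt vector of} a series $L=\sum c_iZ^{p^i}$ over $\C_p$ we mean the vector $\bm x\in W(\C_p)$ with ghost components $(p^ic_i)_i$. Equivalently,
\[
\exp L(Z)=\prod_{i\geq0}E_p(x_iZ^{p^i}).
\]
It depends additively on $L$, and lies in $W(\OO)$ if $\exp L\in\OO[[Z]]$ (see \cite[Lemma 3.6]{Ka26}). The Witt vector of $L(tZ^{p^l})$ is $V^l([t]\bm x)$. Its component of index $l+k$ is $t^{p^k}x_k$, and its first $l$ components vanish.

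\begin{lem}\label{witt}
Let $\beta$ be subgeometric, and put $\beta_{-1}=\infty$. Let $W_\beta$ be the set of $\bm x$ with $v(x_i)\geq\beta_i$ for all $i$.
\begin{enumerate}
\item If $\bm x=\sum_l\bm x^{(l)}$ is a $V$-adically convergent sum of elements of $W_\beta$, then $v(x_i-\sum_lx_i^{(l)})\geq p\beta_{i-1}$. In particular $\bm x\in W_\beta$.
\item If $\bm x\in W_\beta$, its Frobenius satisfies $v((F\bm x)_i-x_i^p-px_{i+1})\geq1+p\beta_i$.
\item If $\bm x\in W_\beta$, the coefficient $g_n$ of $Z^n$ in $\prod E_p(x_iZ^{p^i})$ has $v(g_n)\geq w_\beta(n)$. If $\beta$ is strictly subgeometric, then
\[
v\Bigl(g_n-\prod_ix_i^{n_i}/n_i!\Bigr)>w_\beta(n).
\]
If in addition $v(x_i)=\beta_i$ for all $i$, then $v(g_n)=w_\beta(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Give components of index $k$ the weight $p^k$. We use the standard shape of the Witt polynomials \cite[\S17]{Ha78}. The difference in (1) is an integral polynomial, homogeneous of weight $p^i$, in components of index less than $i$. The difference in (2) is $p$ times an integral polynomial, homogeneous of weight $p^{i+1}$, in $x_0,\dots,x_i$. Both claims follow because $\beta_k/p^k$ is nonincreasing.

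Part (3) is the argument of \cite[\S4.1]{Ka26}. The coefficient $g_n$ is a $\Z_p$-linear combination of the products $\prod x_i^{\nu_i}$ with $\sum\nu_ip^i=n$. The product with $\nu_i=n_i$ has coefficient $1/\prod n_i!$, since $E_p\equiv\exp\bmod X^p$. Now apply Lemma \ref{carry}.
\end{proof}

\section{Proof of Theorem \ref{general}}

In this section $\G$ is any formal group as in Theorem \ref{general}, and $d$ is its height.

\subsection{The lower bound}

For a real sequence $\beta$, define $\Phi\beta$ by
\[
p(\Phi\beta)_i=\min\bigl\{1+\beta_{i+1},\ \beta_k+p^kv(u_{i+1-k})\ (0\leq k\leq i)\bigr\}.
\]
The map $\Phi$ is order preserving, and $\Phi(\beta+C)=\Phi\beta+C/p$ for constants $C$. So it is a contraction on bounded sequences, and it has a unique bounded fixed point $\gamma$. Iterating $\Phi$ also gives two comparison rules:
\begin{itemize}
\item if $\beta$ is bounded below and $\beta\geq\Phi\beta$, then $\beta\geq\gamma$;
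\item if $\beta$ is bounded above and $\beta\leq\Phi\beta$, then $\beta\leq\gamma$.
\end{itemize}
In particular $0\leq\gamma_i\leq\frac1{p-1}$. Replacing $(i,k)$ by $(i+1,k+1)$ shows that $\Phi$ preserves subgeometric sequences. Hence $\gamma=\lim\Phi^n(0)$ is subgeometric.

Let $G\neq0$. Then $1+G=\exp(g_1\log_\G)$ with $g_1\neq0$. Let $\bm b\in W(\OO)$ be the Witt vector of $g_1\log_\G$, so that $b_0=g_1$.

\begin{prop}\label{key}
For all $i\geq0$ we have $v(b_i)\geq\gamma_i$ and
\begin{equation}\label{Ei}
b_i^p=-pb_{i+1}+\sum_{k=0}^iu_{i+1-k}^{p^k}b_k+\varepsilon_i,\qquad v(\varepsilon_i)\geq\min\{1+p\gamma_i,\ p^2\gamma_{i-1}\},
\end{equation}
where $\gamma_{-1}=\infty$.
\end{prop}

\begin{proof}
The $i$-th ghost component of $\bm b$ is $p^ia_ig_1$. Multiplying \eqref{haz} by $p^ig_1$, we obtain the structure equation of Cartier theory,
\begin{equation}\label{cartier}
F\bm b=\sum_{j\geq1}V^{j-1}([u_j]\bm b).
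\end{equation}
Put $\beta_i\coloneqq\min_{k\leq i}p^{i-k}v(b_k)$. This is the largest subgeometric sequence with $\bm b\in W_\beta$. Every summand in \eqref{cartier} lies in $W_{p\Phi\beta}$, hence so does $F\bm b$ by Lemma \ref{witt}(1). By Lemma \ref{witt}(2),
\[
v((F\bm b)_i-b_i^p)\geq1+\beta_{i+1}\geq p(\Phi\beta)_i .
\]
Therefore $\bm b\in W_{\Phi\beta}$. Maximality gives $\beta\geq\Phi\beta$, so $\beta\geq\gamma$. Now $\bm b\in W_\gamma$ and the summands in \eqref{cartier} lie in $W_{p\gamma}$. So \eqref{Ei} follows from Lemma \ref{witt}(1) and (2).
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Theorem \ref{general}]
Part (1) follows from Proposition \ref{key} and Lemma \ref{witt}(3).

(2) Put $\lambda=v(z)$. The point $z$ has order $p$, because $v([p](z))>\lambda$. By Cartier duality \cite{Ta67}, restriction identifies $\operatorname{Hom}_\OO(\G,\Gm)/p$ with the character group of the $p$-torsion points. So there exist $G$ with $G(z)\neq0$.

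The zeros of $G$ and of $\log_\G$ in the open unit disc are torsion points. Their Newton polygons therefore give
\[
v(g_n)\geq v(g_1)-(n-1)\lambda,\qquad v(a_k)\geq-(p^k-1)\lambda .
\]
As $1+G(z)$ is a primitive $p$-th root of unity, the first inequality gives $\frac1{p-1}\geq v(g_1)+\lambda$. The second inequality and \eqref{haz} give $v(u_j)\geq1-(p^j-1)\lambda$, by induction on $j$. It follows that $\beta_i\coloneqq\frac1{p-1}-p^i\lambda$ satisfies $\beta\leq\Phi\beta$. Hence $\beta_0\leq\gamma_0\leq v(g_1)\leq\beta_0$.

(3) Let $\sigma(i)\in\{0,\dots,i+1\}$ be the index of $\gamma$ in the term attaining the minimum in \eqref{minimum}. On the right of \eqref{Ei}, every term except the one containing $b_{\sigma(i)}$ has valuation greater than $p\gamma_i$. Thus $v(b_{\sigma(i)})=\gamma_{\sigma(i)}$ implies $v(b_i)=\gamma_i$. By (2) and Lemma \ref{witt}(3), it is enough to show that every orbit of $\sigma$ contains $0$. We make three observations.

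First, $\sigma(i)\neq i$ for $i\geq1$. Otherwise $\gamma_i=p^iv(u_1)/(p-1)\geq p^i\gamma_0$, contrary to the hypothesis.

Second, $\sigma(i)\neq i+1$ for $i\geq d-1$, since $p\gamma_i\leq\gamma_{i+1-d}\leq1<1+\gamma_{i+1}$.

Third, if $\sigma(i)=i+1$, then $\sigma(i+1)\in\{0,i+2\}$. Indeed, if $\sigma(i+1)=k$ with $1\leq k\leq i+1$, then $p^2\gamma_i=p+\gamma_k+p^kv(u_{i+2-k})$. But \eqref{minimum} gives
\[
p^2\gamma_i\leq p\gamma_{k-1}+p^kv(u_{i+2-k})\leq1+\gamma_k+p^kv(u_{i+2-k}).
\]

So an orbit decreases until it either reaches $0$ or starts to increase. In the latter case it jumps to $0$ after finitely many steps.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corgeneral}]
Use the notation of Section 2 for the unramified field of degree $d$. Then $\mu=1/(p^d-1)$, the sequence $\omega$ is strictly decreasing, and $\omega_k=\xi_k$ for $k<d$. Substitute $\omega$ into the right side of \eqref{minimum}, and write $j=i+1-k$.

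If $j<d$ and $i<d$, then $\omega_k+p^kv(u_j)>\frac1{p-1}+p^k-p^{i+1}\mu\geq p\omega_i$. If $j<d\leq i$, then $p^kv(u_j)>p^{i+1}\mu>1>p\omega_i$. If $j>d$, then $\omega_k>\omega_{i+1-d}=p\omega_i$. So the minimum is $p\omega_i$. It is attained only by $1+\omega_{i+1}$ if $i\leq d-2$, and only by the term $j=d$ otherwise.

Thus $\gamma=\omega$, and by Theorem \ref{general}(2) the maximal valuation of a nonzero torsion point is $1/(p^d-1)$. The valuations of the $p^d-1$ points of order $p$ add up to $1$, so all of them are maximal. Since $G$ does not vanish at all these points, Theorem \ref{general}(3) applies.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Witt vector of the period}

From now on $\bm b$ is the Witt vector of $\Omega\log_\LT$. For $\LT$, equation \eqref{haz} shows that $u_j=0$ if $f\nmid j$, and that $U_l\coloneqq u_{lf}$ satisfies $U_n=p\pi^{-n}-\sum_{l=1}^{n-1}\pi^{l-n}U_l^{q^{n-l}}$. Write $a\approx a'$ if $a/a'\in1+\pi\OO$. By induction,
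\begin{equation}\label{Ul}
U_l\approx p\pi^{-l}\qquad(1\leq l\leq e).
\end{equation}
If we substitute $\theta$ into \eqref{minimum}, then $U_l$ contributes $T_l(i)$ for $l\leq e$. For $l>e$ it contributes at least $\theta_{i+1-lf}>T_e(i)$. So $\gamma=\theta$ by Lemma \ref{ineq}(4), and $v(b_i)\geq\theta_i$ for all $i$.

\begin{prop}\label{bi}
We have $v(b_i)=\omega_i$ for all $i\geq0$.
\end{prop}

\begin{proof}
Let $i=jf+r\leq h-1$. By Lemma \ref{ineq}(1), (4) and (5), equation \eqref{Ei} gives the following congruence modulo elements of valuation at least $p\theta_i+1/e$:
\begin{equation}\label{short}
b_i^p\equiv-pb_{i+1}+\begin{cases}0&\text{if }r\leq f-2,\ j=0,\\ U_j^{p^{r+1}}b_{r+1}&\text{if }r\leq f-2,\ j\geq1,\\ U_{j+1}\Omega&\text{if }r=f-1.\end{cases}
\end{equation}

\emph{Step 1: $i\leq h-1$ is not a tie.} We show that $v(b_i)=\theta_i$. For $r=f-1$ this follows from \eqref{period} and Lemma \ref{ineq}(3). For $j=0$ it then follows by descending induction on $r$. Let $j\geq1$ and $r\leq f-2$, and apply Lemma \ref{ineq}(2). If $A_i<B_i$, the second term of \eqref{short} has valuation $p\theta_i$ and the first has larger valuation. If $A_i>B_i$, the second term has valuation greater than $p\theta_i$, and $i+1$ is not a tie. Descending induction then gives $v(pb_{i+1})=p\theta_i$.

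\emph{Step 2: $i$ is a tie.} Put $k=r+1$ and $Q=p^{f-k}$, and recall that $2\leq j<e$. By Lemma \ref{ineq}(2) and Step 1, both terms of \eqref{short} have valuation $p\theta_i$, and
\begin{equation}\label{rho}
b_i^p\equiv pb_{i+1}(\rho-1),\qquad\rho\coloneqq\frac{U_j^{p^k}b_k}{p\,b_{jf+k}} .
\end{equation}
We compute $\rho^Q$. For $k\leq r'\leq f-2$, Lemma \ref{ineq}(2) and \eqref{short} give $b_{jf+r'}^p\approx-pb_{jf+r'+1}$ and $b_{r'}^p\approx-pb_{r'+1}$. Since $(j+1)(p-1)\geq p$, Lemma \ref{ineq}(3) gives $b_{jf+f-1}^p\approx U_{j+1}\Omega$. At the index $f-1$ we keep both terms:
\[
b_{f-1}^p\approx U_1\Omega(1-y),\qquad y\coloneqq pb_f/(U_1\Omega).
\]
As $e\geq3$, we have $B_f<0<A_f$. So $v(b_f)=\theta_0-1/(eq)$ by Step 1, and $v(y)=(q-1)/(eq)<1/e$. Combining these relations gives
\[
(b_k/b_{jf+k})^Q\approx(1-y)U_1/U_{j+1}.
\]
With $\eta\coloneqq p/\pi^e$, we get from \eqref{Ul} and \eqref{tie} that
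\[
\rho^Q\approx p^{q-Q}\pi^{-j(q-1)}(1-y)=(\eta^{p^k-1})^Q(1-y).
\]
Hence $(\rho-\eta^{p^k-1})^Q\equiv-\eta^{q-Q}y\bmod\pi\OO$, and so
\[
v(\rho-\eta^{p^k-1})=\frac{v(y)}Q=\frac{p^k(q-1)}{eq^2}\in\Bigl(0,\frac1e\Bigr).
\]
If $\eta\bmod\pi$ lies in $\F_{p^k}$, then $\eta^{p^k-1}\equiv1\bmod\pi$, and $v(\rho-1)$ equals this number. Otherwise $v(\rho-1)=0$. In both cases $v(\rho-1)=p\delta_i<1/e$, and \eqref{rho} gives $v(b_i)=\theta_i+\delta_i$.

\emph{Step 3: $i\geq h$.} Put $k=i+1-h$. By induction the term $U_e^{p^k}b_k$ of \eqref{Ei} has valuation $\omega_k=p\omega_i<1$. All other terms have larger valuation. This is clear for $pb_{i+1}$. For $\varepsilon_i$ it follows from $p\theta_{i-1}>\omega_i$. The term containing $U_l$ has valuation at least $\theta_{k-f}>\omega_k$ if $l>e$, and at least $T_l(i)\geq\theta_k+1/e>\omega_k$ if $l<e$. Thus $v(b_i)=\omega_i$.
\end{proof}

\subsection{General $\G$ and $x$}

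Let $\bm c$ be the Witt vector of $\Omega Z$. Then $c_k=b_k$ for $k<f$. For $k\geq1$ we have $c_k=-\sum_{l=1}^kp^{-l}c_{k-l}^{p^l}$. Since $p^l\xi_{k-l}-l\geq\xi_k$, induction gives $v(c_k)\geq\xi_k$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tau_{i,k}\coloneqq\omega_k+p^kv(t_{i-k})$ and $\tau_i\coloneqq\min_{0\leq k\leq i}\tau_{i,k}$. The $\tau_i$ are finite since $t_0=x$. We have $\tau_{i+1,k+1}<p\tau_{i,k}$ whenever $t_{i-k}\neq0$, so $\tau$ is strictly subgeometric. By \eqref{ti}, the Witt vector of $x\Omega\log_\G$ is
\[
\bm b'=\sum_{l<N}V^l([t_l]\bm c)+\sum_{l\geq N}V^l([t_l]\bm b).
\]
Let $z_{i,k}$ be the $i$-th component of the summand with $l=i-k$. By Proposition \ref{bi}, $v(z_{i,k})=\tau_{i,k}$ if $k<f$ or $i-k\geq N$. In all cases
\begin{equation}\label{both}
\min\{v(z_{i,k}),\tau_{i,k}\}\geq\frac1{p-1}+p^k(v(t_{i-k})-\mu),
\end{equation}
with equality for $k<f$. We claim that, for each $i$, exactly one $z_{i,k}$ has valuation $\tau_i$ and the others have larger valuation.

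Let $i\geq N$. If $t_{i-k}$ is not a unit, the right side of \eqref{both} is at least $\frac1{p-1}$, because $\mu\leq1/e$. If $t_{i-k}$ is a unit, then $i-k\geq N$ and $v(z_{i,k})=\tau_{i,k}=\omega_k<\frac1{p-1}$. This happens for $k=i-N$, and the $\omega_k$ are distinct. The claim follows.

Let $i=jf+r<N$. For $k>r$, \eqref{tval} gives $v(t_{i-k})-\mu>v(t_{jf})-\mu\geq0$. So the right side of \eqref{both} exceeds $\tau_{i,r}$. For $k\leq r$, the finite numbers among $v(z_{i,k})=\tau_{i,k}$ are distinct by Lemma \ref{basic}(4). The claim follows again.

Lemma \ref{witt}(1) now gives $v(b_i')=\tau_i$, and Lemma \ref{witt}(3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
(1) For $x=1$ we have just seen that $\tau_i$ is the least $\omega_k$ for which $t_{i-k}$ is a unit, and $t_0=1$. If $e=1$ or $f=1$, then $\omega$ is decreasing by Lemma \ref{basic}. In the third case only $k\equiv i\bmod f$ occur. So $\tau_i=\omega_i$ in each case.

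(2) Multiplying $\Omega$ by a unit of $\OO_K$, we may take $x=\pi^m$. Then $t_{jf}=\pi^{m-j}$ for $j\leq m$, and the other $t_l$ vanish. By the proof above, $\tau_i=\tau_{i,i-N}$ for $i\geq N$, and $\tau_i=\tau_{i,r}$ for $i=jf+r<N$. Both equal $\omega_{i-N}$.
\end{proof}

\begin{rmk}
Some hypothesis is needed in Corollary \ref{cormain}(1). If $e=f=2$ and $\log_\G(Z)=\log_\LT(Z)+\log_\LT(Z^p)$, then $v(P_{p^2}^\G(\Omega))=\omega_1<\omega_2$.
\end{rmk}

\section{Proof of Theorem \ref{coord}}

Write $w=w_K$. Let $R$ be the set of series $\sum g_nZ^n$ with $v(g_n)\geq w(n)$ for all $n$. Let $I$ be the subset where all these inequalities are strict. Since $w$ is subadditive, $R$ is a ring and $I$ is an ideal. Both are $Z$-adically closed, and elements of $R$ with constant term $1$ are units. By Corollary \ref{cormain}, we have $v(P_n^\G(\Omega))=w(n)$ for all $n$ as soon as
\begin{equation}\label{goal}
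\exp(\Omega\log_\G)\in\exp(\Omega\log_\LT)\cdot(1+I).
\end{equation}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{coord}(1)]
By \eqref{sn},
\[
\exp(\Omega\log_\G(Z))=\prod_{n\geq1}\prod_{k\geq0}E_p(s_n^{p^k}b_kZ^{np^k}).
\]
If all the inequalities \eqref{crit} are strict, the factors with $n\geq2$ lie in $1+I$, which gives \eqref{goal}.

Conversely, suppose that the product lies in $R$ and that \eqref{crit} fails. Let $M$ be the least value of $np^k$ at which it fails. The factors with $np^k<M$ are units of $R$. Dividing by them and taking the coefficient of $Z^M$, we get
\[
v\Bigl(\sum_{np^k=M}s_n^{p^k}b_k\Bigr)\geq w(M).
\]
Some term has valuation less than $w(M)$, so the least valuation is attained at two indices $k>k'$. By Lemma \ref{basic}(4), $k\equiv k'\bmod f$. Hence $k\geq f$ and $\omega_k<\omega_{k'}$. So $v(s_n)\geq1/e$ for $n=M/p^k$, and in particular $n\geq2$. Since $\omega_{k-f}-\omega_k\leq q/(pe)\leq(q-1)/e$, we obtain
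\[
\omega_{k-f}+p^{k-f}v(s_n)\leq\omega_k+p^kv(s_n)<w(M)<w(M/q).
\]
This contradicts the choice of $M$.
\end{proof}

\begin{ex}\label{cubic}
Let $K=\Q_8$ and $\pi=p=2$. Write $a\sim a'$ if $v(a/a'-1)>0$. The proof of Proposition \ref{bi} gives $b_0^2\sim2b_1$, $b_1^2\sim2b_2$ and $b_{i+2}^2\sim b_i$. Hence $b_0^7\sim2^6$. By Lemma \ref{witt}(3),
\[
P_{120}^\LT(\Omega)^8\sim(b_3b_4b_5b_6)^8\sim b_0^3b_1^6\sim b_0^8,
\]
so $P_{120}^\LT(\Omega)\sim\Omega$. Let $\log_\G(Z)=\log_\LT(Z)+\log_\LT(sZ^{120})$ with $s\in\OO_K^\times$. Then \eqref{crit} holds, because $w(120)=6/7=\omega_0$ and $w(240)=33/56<\omega_1$. However, $P_{120}^\G(\Omega)=P_{120}^\LT(\Omega)+s\Omega$ has valuation $6/7$ if and only if $s\not\equiv1\bmod2$.
\end{ex}

\subsection{The polynomial $\pi Z+Z^q$}

Let $[\pi]_\G(Z)=\pi Z+Z^q$ and $\log_\G=\sum\alpha_nZ^n$. Put $\alpha_n'\coloneqq\alpha_n-\alpha_{n/q}/\pi$, where $\alpha_{n/q}=0$ if $q\nmid n$. By Subsection 3.1, $\alpha_n'\in\OO_K$. We have $\alpha_1'=1$ and $\log_\G(Z)=\sum\alpha_n'\log_\LT(Z^n)$. Expanding $\log_\G(\pi Z+Z^q)=\pi\log_\G(Z)$ gives
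\begin{equation}\label{rec}
\alpha_n'=\sum_{\substack{1\leq j\leq M\\ j+q(M-j)=n}}\pi^{j-1}\binom Mj\alpha_M .
\end{equation}

We use the weights \eqref{negative} at negative indices. The inequality $\omega_{i+f}<\theta_i$ now holds for all $i\in\Z$. Moreover
\begin{equation}\label{twosided}
\theta_i\geq\theta_{i+f}+\tfrac1e\quad(i<0),\qquad p\theta_{i-1}\leq\min\{1+\theta_i,\ \theta_{i-h}\}\quad(i\geq1).
\end{equation}
The second inequality follows from Lemma \ref{ineq}(4). Indeed, $\theta_{i-h}$ is one of the $T_l(i-1)$ if $i\geq f$, and is at least $1+\theta_i$ if $i<f$.

For a finite multiset $\kappa$ of nonnegative integers, put $S_i(\kappa)\coloneqq\sum_{k\in\kappa}\theta_{i+k}$. For $m\in\Z$, call $(\kappa,m)$ \emph{admissible} if
\[
\min\kappa\geq-mf\qquad\text{and}\qquad S_i(\kappa)\leq\theta_{i-mf}\ \text{ for all }i\geq\min\{0,mf\}.
\]
All indices $i+k$ occurring here are nonnegative. Let $\kappa(n)$ be the multiset containing each $k$ exactly $n_k$ times.

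\begin{lem}\label{adm}
Suppose that $\alpha_M\neq0$ and $0\leq j\leq M$, and put $m=e\,v(\binom Mj\alpha_M)$. Then $(\kappa(j)\sqcup\kappa(M-j),m)$ is admissible.
\end{lem}

\begin{proof}
Admissibility is preserved by each of the following operations:
\begin{enumerate}
\item[(a)] increasing $m$, adding $f$ to one element, or replacing $p$ copies of $k$ by $k+1$;
\item[(b)] adding $f$ to every element and decreasing $m$ by $1$;
\item[(c)] replacing an element $k\geq1$ by $p$ copies of $k-1$ and increasing $m$ by $e$.
\end{enumerate}
For (a) this follows from $\theta_{i+f}<\theta_i$ and, for $i\geq0$, $\theta_{i+1}\leq p\theta_i$. For (b) it is a shift of $i$. For (c), let $\kappa'$ be the new multiset and use \eqref{twosided}. If $i>mf$, then
\[
S_i(\kappa')\leq pS_{i-1}(\kappa)\leq p\theta_{i-mf-1}\leq\theta_{i-mf-h}.
\]
If $i\leq mf$, then $S_i(\kappa')\leq S_i(\kappa)+1\leq\theta_{i-mf}+1\leq\theta_{i-mf-h}$.

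By Kummer's theorem, $\kappa(j)\sqcup\kappa(M-j)$ arises from $\kappa(M)$ by $v\binom Mj$ replacements as in (c). So, for each $M$, the case $j=0$ implies the others.

It remains to show by induction that $(\kappa(n),e\,v(\alpha_n))$ is admissible when $\alpha_n\neq0$. This is clear for $n=1$. For $n\geq2$, \eqref{rec} expresses $(1-\pi^{n-1})\alpha_n$ as the sum of $\alpha_{n/q}/\pi$ and the terms with $M<n$. For each nonzero summand $a$, the pair $(\kappa(n),e\,v(a))$ is admissible, by the induction hypothesis together with (b) or (a). One of these summands has $v(a)\leq v(\alpha_n)$, and we conclude by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}(2)]
Call $a\in K$ \emph{$n$-small} if $a=0$, or if $w(np^i)<\omega_{i-hv(a)}$ for all $i\geq0$. The $n$-small elements form an $\OO_K$-module. If $a\in\OO_K$ is $n$-small, then $\exp(a\Omega\log_\LT(Z^n))\in1+I$, by Corollary \ref{cormain}(2) and subadditivity. So \eqref{goal} follows once $\alpha_n'$ is $n$-small for all $n\geq2$.

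We prove this by induction on $n$, treating each nonzero term of \eqref{rec} separately. Fix $i\geq0$. Let $m$ be as in Lemma \ref{adm}, and put $J=i-mf$. We must show that
\begin{equation}\label{small}
w(np^i)<\omega_{J-(j-1)f}.
\end{equation}
Put $D=\sum_{k\in\kappa(j)}\delta_{i+k}$. Subadditivity and Lemma \ref{adm} give
\begin{equation}\label{chain}
w(np^i)\leq\sum_{k\in\kappa(j)}\omega_{i+k}+\sum_{k\in\kappa(M-j)}\omega_{i+k+f}\leq\theta_J+D .
\end{equation}
The second inequality is strict if $j<M$, while $j=M$ forces $j=n\geq2$. This proves \eqref{small} when $D=0$. Assume that $D>0$. Then a tie exists, so $q\geq4$. There are four cases.

\emph{Case $j\geq2$, $i\geq f$.} The middle of \eqref{chain} is less than $S_{i-f}(\kappa(j)\sqcup\kappa(M-j))\leq\theta_{J-f}$. This gives \eqref{small}.

\emph{Case $j\geq2$, $i<f$.} Admissibility gives $j\geq q^{-m}$, so $m+j-1\geq1$ and $J-(j-1)f<0$. By \eqref{twosided}, the right side of \eqref{small} is at least $\theta_J+1/e$. On the other hand $D<1/e$ by Lemma \ref{basic}(3).

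\emph{Case $j=1$, $p\mid M$.} Here $D=\delta_i$ and $0\in\kappa(M-1)$. So the middle of \eqref{chain} is at most $\theta_J+\delta_i-(\theta_i-\omega_{i+f})$. This is less than $\theta_J$ by Lemma \ref{basic}(2).

\emph{Case $j=1$, $p\nmid M$.} Here $2\leq M<n$, and $\alpha_M=\alpha_M'$ is $M$-small by induction. So $w(np^i)<\omega_i+w((M-1)p^i)=w(Mp^i)<\omega_J$.
\end{proof}

\subsection{Quadratic fields}

\begin{proof}[Proof of Theorem \ref{coord}(3)]
When $h=2$ we have $\omega_i=p^{-i-1}q\mu$ for $i\geq0$. Hence $w$ is injective and $w(n)<q\mu=1/e+\mu$. Moreover $w(n)<\omega_0\leq1/e$ if $p\mid n$, and $w(k)\geq\omega_{f-1}=\mu$ if $q\nmid k$. (For $e=1$, compare \cite[Proposition 2.1]{AB24b}.)

Let $\psi_{k,n}$ be the coefficient of $Z^n$ in $\psi^k$. Then $\psi_{n,n}=1$ and
\[
P_n^\G(\Omega)=\sum_{k=1}^n\psi_{k,n}P_k^\LT(\Omega).
\]
The terms in which $\psi_{k,n}$ is a unit have the distinct valuations $w(k)$, and one of these is $w(n)$. It therefore suffices to show that every other term has valuation greater than $w(n)$.

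Suppose that $v(\psi_{k,n})\geq1/e$ and $v(\psi_{k,n})+w(k)\leq w(n)$. Then $w(n)>1/e$ and $w(k)<\mu$, so $p\nmid n$ and $q\mid k$. Differentiating $\psi^k$ shows that $n\psi_{k,n}\in k\OO_K$. Hence $v(\psi_{k,n})\geq f=2/e>w(n)$, a contradiction.
\end{proof}

\end{document}
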